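\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\fq}{\mathsf q}
\newcommand{\fs}{\mathsf s}
\newcommand{\ft}{\mathsf t}
\newcommand{\fw}{\mathsf w}
\newcommand{\fu}{\mathsf u}
\newcommand{\fW}{\mathsf W}
\DeclareMathOperator{\cyc}{cyc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{corr}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{conj}[defn]{Conjecture}

\title{\bf Markovian maps with arbitrary face degrees and arbitrary genus}
\author{Claude}
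\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the infinite orientable maps with finite faces which satisfy the weak spatial Markov property. No assumption is made on the genus, the number of ends, the vertex degrees or the parity of the face degrees. Such a map is a mixture of one-ended planar Boltzmann maps and of trees of polygons, whose vertices are identified either by an Ewens random permutation or in a planar way. This extends a theorem of Budzinski on planar triangulations and proves both parts of his conjecture on nonplanar ones. As an application, we find the local limit of uniform triangulations with a bounded number of vertices.
\end{abstract}

\section*{Introduction}

\paragraph{The spatial Markov property.}
In a uniform map with prescribed genus and face degrees, the probability of finding a map with holes $m$ around the root is a function of the degrees of the internal faces of $m$, the perimeters of its holes and its genus. A random infinite map with this property is called \emph{Markovian}. Local limits inherit the property, so a list of all Markovian maps is also a list of candidates for such limits. The basic examples are the Uniform Infinite Planar Triangulation~\cite{AS03} and its hyperbolic relatives, the Planar Stochastic Hyperbolic Triangulations (PSHT) $\TT_\lambda$ for $0<\lambda\le\lambda_c=\frac1{12\sqrt3}$~\cite{Cur16,B16}.

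\paragraph{Known classifications.}
Budzinski and Louf proved that a Markovian triangulation which is planar, one-ended and has finite vertex degrees is a mixture of PSHT~\cite[Theorem 2]{BL19}. They also classified the one-ended planar bipartite Markovian maps~\cite[Theorem 4]{BL20}. For triangulations, Budzinski then removed all the assumptions except planarity. Two more objects appear: the tree of triangles $\TT_0$, and the planar triangulation $\TT_\star$ with a single vertex.

\begin{prop}\cite[Theorem 1]{B21}\label{prop_source}
Every Markovian infinite planar triangulation is a mixture of the $\TT_\lambda$ for $\lambda\in[0,\lambda_c]\cup\{\star\}$.
\end{prop}

The proof uses the explicit generating function of planar triangulations. The last section of~\cite{B21} asks for two extensions, one to general face degrees and one to nonplanar triangulations. It conjectures that nonplanar Markovian triangulations exist, but that none of them has finite vertex degrees. We carry out both extensions at once. Maps are orientable and their faces have finite degrees; precise definitions are in Section~\ref{sec_prelim}.

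\paragraph{Boltzmann maps and pinched trees.}
Let $q=(q_j)_{j\ge1}$ and $s$ be nonnegative numbers. Let $W_p$ be the total weight of the finite rooted planar maps whose root face has degree $p$, with a weight $s$ per vertex and $q_j$ per non-root face of degree $j$. In particular $W_0=s$. Following Budd~\cite{Budd}, we define a measure $\nu$ on $\Z$ by
\begin{equation}\label{eq_nu}
\nu(j-2)=q_j\quad(j\ge1),\qquad \nu(-p-2)=2W_p\quad(p\ge0).
\end{equation}
Let $\cQ$ be the set of pairs $(q,s)$ for which $\nu$ is a probability measure and the random walk with step law $\nu$ does not tend to $-\infty$.

To each $(q,s)\in\cQ$ with $s>0$ corresponds a one-ended planar map $\MM_{q,s}$ with finite vertex degrees. When it is explored, the perimeter follows the $\nu$-walk conditioned to stay positive. Up to the normalization of the weights, this family includes the PSHT and the infinite Boltzmann maps of~\cite{Budd,BL20}.

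For $s=0$, the condition $(q,0)\in\cQ$ says that $q$ is a probability distribution with mean at least $2$. We then glue polygons with degree law $q$ along a Galton--Watson tree conditioned to be infinite. All the vertices have infinite degree, and they can still be identified with each other. For $\theta\in[0,\infty]$, we let $\MM_q^\theta$ be the map in which they are identified along the cycles of an Ewens permutation with parameter $\theta$. Thus nothing is identified for $\theta=\infty$, while for $\theta=0$ all the vertices are merged in a uniform cyclic order. We let $\MM_q^\star$ be the map in which they are all merged in the contour order of the tree.

\begin{thm}\label{main_thm}
A random infinite map is Markovian if and only if it is a mixture of the following maps:
\begin{itemize}
\item the maps $\MM_{q,s}$, for $(q,s)\in\cQ$ with $s>0$;
\item the maps $\MM_q^\theta$, for $(q,0)\in\cQ$ and $\theta\in[0,\infty]\cup\{\star\}$.
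\end{itemize}
\end{thm}

In particular, whatever its face degrees, a Markovian map with finite vertex degrees is planar and one-ended.

\paragraph{Nonplanar triangulations.}
When $q_3=1$ we write $\TT_0^\theta$ for $\MM_q^\theta$, so that $\TT_0^\infty=\TT_0$ and $\TT_0^\star=\TT_\star$. The next statement contains Proposition~\ref{prop_source} and both parts of the conjecture of~\cite{B21}.

\begin{corr}\label{cor_triang}
The Markovian infinite triangulations are exactly the mixtures of the planar triangulations $\TT_\lambda$ for $\lambda\in[0,\lambda_c]\cup\{\star\}$ and of the triangulations $\TT_0^\theta$ for $\theta\in[0,\infty)$. The latter are almost surely nonplanar, and all their vertices have infinite degree. A Markovian triangulation almost surely has either one vertex or infinitely many.
\end{corr}

\paragraph{Triangulations with few vertices.}
Let $T_{n,g}$ be uniform among the rooted triangulations of genus $g$ with $2n$ faces; it has $n+2-2g$ vertices. It was suggested in~\cite{B21} that keeping this number equal to $k$ should give a Markovian limit with $k$ vertices. By Corollary~\ref{cor_triang}, this cannot happen for $k\ge2$. In fact the limit does not depend on $k$.

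\begin{corr}\label{cor_few}
If $n+2-2g_n$ is positive and bounded, then $T_{n,g_n}$ converges in distribution to $\TT_0^0$ for the dual local topology.
\end{corr}

\paragraph{Outline of the proof.}
As in~\cite{BL19,B21}, we start from the linear equations given by one peeling step. We use the lazy peeling of~\cite{Budd}, which does not see the identifications between vertices of infinite degree. We do not solve the equations explicitly. We only use that their extremal solutions are multiplicative, an argument which goes back to Choquet and Deny~\cite{CD60}.

Handles are ruled out because $g$ handles can be created in at least $g!$ ways. A similar use of superexponential growth and of many copies of one handle was made by Lions~\cite{Lions} for finite uniform triangulations. Multiple ends are ruled out by a uniqueness property of the nonnegative solutions of Tutte's equation. In the one-ended case, we cut the perimeter process at its future minima, in the spirit of the work of Tanaka~\cite{Tanaka} and Doney~\cite{Doney} on conditioned and killed random walks.

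It then remains to understand how the vertices of a tree may be identified. This leads to a random permutation of a dense subset of the circle, comparable to the random orders of~\cite{JW}. Using interval exchanges, we prove that it is either the contour order or exchangeable, and we conclude with a theorem of Gnedin and Pitman~\cite{GP}.

\tableofcontents

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic definitions}

\paragraph{Permutations.}
Let $\pi$ be a permutation of a finite set. We write $\cyc\pi$ for its number of cycles. The permutation $\pi_S$ \emph{induced} on a subset $S$ is obtained by erasing the other points from the cycles. If $\tau$ fixes every point outside $S$, then
\begin{equation}\label{eq_induce}
(\tau\pi)_S=\tau\pi_S\qquad\text{and}\qquad \cyc(\tau\pi)-\cyc\pi=\cyc(\tau\pi_S)-\cyc\pi_S.
\end{equation}
A \emph{virtual permutation}~\cite{KOV} of a countable set is a family $\Pi=(\Pi_S)$ of permutations of its finite subsets which is consistent under induction. Equivalently, it is a partition into cyclically ordered classes. Under the \emph{Ewens law} with parameter $\theta\in[0,\infty)$, we have
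\[\P(\Pi_S=\pi)=\frac{\theta^{\cyc\pi-1}}{(\theta+1)\cdots(\theta+\#S-1)}.\]
For $\theta=\infty$, every $\Pi_S$ is the identity.

\paragraph{Gluings.}
A \emph{gluing} is a finite or countable set of \emph{darts} (oriented sides of polygons) with a root dart, a permutation $\varphi$ and an involution $\alpha$. The orbits of $\varphi$ are finite and are called \emph{faces}, and $\varphi,\alpha$ generate a transitive group. Gluings are considered up to isomorphism. A dart $d$ is \emph{free} if $\alpha d=d$, and is glued to $\alpha d$ otherwise. A gluing is \emph{complete} if it has no free dart, is a \emph{patch} if it is finite, and is a \emph{tree} if its dual graph is a tree. We write $P\sqsubset G$ if there is a root-preserving injection of the darts of $P$ into those of $G$ which commutes with $\varphi$, and with $\alpha$ on the non-free darts of $P$. This injection is unique.

Let $\sigma=\varphi\alpha$. In a complete gluing, $\sigma$ turns around the origin of a dart, and we call its orbits \emph{fans}. In a patch $P$, a cycle of $\sigma$ with no free dart is an \emph{inner vertex}, and a cycle with $p\ge1$ free darts is a \emph{boundary of perimeter $p$}. We denote by $\beta=\beta_P$ the permutation induced by $\sigma$ on the free darts. The genus $g$ of $P$ is given by
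\[\#\{\text{faces}\}-\#\{\text{glued pairs}\}+\cyc\sigma=2-2g.\]
A gluing is \emph{planar} if all the patches it contains have genus $0$.

\paragraph{Maps.}
A \emph{map} is a complete gluing together with a virtual permutation $\Pi$ of its darts such that $\Pi_S(d)=\sigma d$ whenever $d,\sigma d\in S$. The classes of $\Pi$ are the \emph{vertices}. Each finite fan is a vertex, so choosing $\Pi$ amounts to choosing a virtual permutation of the set of infinite fans.

A \emph{map with holes} is a pair $m=(P,\pi)$, where $P$ is a patch and $\pi$ is a permutation of its free darts. Geometrically, the origins of the free darts are pinched together along the cycles of $\pi$. The vertices of $m$ are the inner vertices of $P$ and the cycles of $\pi$. Its \emph{holes} are the cycles of
\[\eta=\beta^{-1}\pi,\]
and their lengths are the perimeters. The \emph{type} of $m$ consists of the multiset of degrees of the faces of $P$, the multiset of hole perimeters and the number of vertices. By Euler's formula, the last item can be replaced by the genus of $m$. We write $m\subset M$ if $P\sqsubset M$ and $\Pi$ induces $\pi$ on the free darts of $P$. A map is \emph{planar} if all the maps with holes it contains have genus $0$.

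The conditions $m\subset M$ generate the \emph{dual local topology}. For planar triangulations, these are the notions of~\cite{B21} written in terms of permutations. Note that a nonplanar map may have a planar gluing.

\subsection{The spatial Markov property and the peeling equations}

\begin{defn}
A random infinite map $M$ is \emph{Markovian} if $\P(m\subset M)$ depends only on the type of $m$. A random infinite complete gluing $G$ is \emph{Markovian} if $\P(P\sqsubset G)$ depends only on the type of $P$, by which we mean the type of $(P,\mathrm{id})$.
\end{defn}

These conditions are linear in the law. Hence mixtures of Markovian laws are Markovian, and a Markovian law remains so after a Markovian part is subtracted and the rest is normalized.

\begin{lem}\label{lem_forget}
The gluing of a Markovian map is Markovian.
\end{lem}

\begin{proof}
If $P$ and $P'$ have the same type, we can identify their free darts so that $\beta_P=\beta_{P'}$. Then $(P,\pi)$ and $(P',\pi)$ have the same type for every $\pi$, and we sum over $\pi$.
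\end{proof}

\begin{lem}\label{lem_repeat}
Let $G$ be a Markovian gluing. Almost surely, every patch $P\sqsubset G$ has infinitely many disjoint copies in $G$.
\end{lem}

\begin{proof}
The type of a patch does not depend on its root. Considering patches whose root is not free, we see that the law of $G$ is invariant when the root is moved by $\varphi$ or by $\alpha$. So the mass transport principle holds on darts~\cite{AL}. Let $O$ be the set of darts at which a copy of $P$ is rooted. If $O$ is finite and nonempty, let every dart send mass $1/\#O$ to each element of $O$. The mass sent by a dart is at most $1$, whereas an element of $O$ receives infinite mass. Hence $O$ is a.s.\ infinite when it contains the root. Finally, each copy of $P$ meets finitely many others.
\end{proof}

\paragraph{Types as monomials.}
We introduce formal variables, each with a \emph{charge} $|\cdot|$ which is extended additively to monomials:
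\[|\fq_j|=j-2,\qquad|\fs|=-2,\qquad|\ft|=-4,\qquad|\fw_p|=|\fu_p|=-p-2\qquad(j,p\ge1).\]
We also set $\fw_0=\fs$ and $\fu_0=0$. The type of a patch is recorded by a monomial with a factor $\fq_j$ per $j$-gon, $\fs$ per inner vertex, $\ft$ per handle and $\fw_p$ per boundary of perimeter $p$. Euler's formula says that this monomial has charge $-4$. Let $\cT$ be the set of monomials of charge $-4$ in $\fq,\fs,\ft,\fw$ which contain some $\fw_p$ with $p\ge1$. The monomial $\fw_2$ stands for an empty patch, contained in every gluing.

\emph{Peeling} a free dart means revealing the dart to which it is glued. If it lies on a boundary of perimeter $p$, there are three possibilities.
\begin{itemize}
\item It is glued to a new $j$-gon. Then $\fw_p$ becomes $\fq_j\fw_{p+j-2}$.
\item It is glued to a dart of the same boundary. Then $\fw_p$ becomes $\fw_i\fw_{p-2-i}$, with one choice for each $0\le i\le p-2$.
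\item It is glued to one of the $r$ free darts of another boundary. Then $\fw_p\fw_r$ becomes $\ft\fw_{p+r-2}$.
\end{itemize}
Peeling the empty patch reveals the root face. For any monomial $z$ with $p+|z|\ge1$, these operations can turn $\fw_p$ into $z\fw_{p+|z|}$. It suffices to create the variables of $z$ in decreasing order of charge, a factor $\ft$ being obtained by a splitting followed by a merging. In particular, every element of $\cT$ is a type.

For a Markovian gluing, let $b(x)=\P(P\sqsubset G)$ where $P$ has type $x$, and let $b=0$ outside $\cT$. Then $b(\fw_2)=1$, and for $y\fw_p\in\cT$ with $p\geq 1$ we have the \emph{peeling equation}
\begin{equation}\label{eq_peel}
b(y\fw_p)=\sum_{j\ge1}b(y\fq_j\fw_{p+j-2})+\sum_{i=0}^{p-2}b(y\fw_i\fw_{p-2-i})+\sum_{r\ge1}r\,b\Big(\frac{\partial y}{\partial\fw_r}\,\ft\,\fw_{p+r-2}\Big).
\end{equation}
Here and below, functions of monomials are extended linearly to series with nonnegative coefficients. A \emph{supersolution} of such a system is a function for which each left-hand side is at least the right-hand side. By the operations just described, every nonnegative supersolution of~\eqref{eq_peel} satisfies, for $p\ge1$ and $p+|z|\ge1$,
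\begin{equation}\label{eq_mono}
b(y\fw_{p+4})\ge(p+1)\,b(y\ft\fw_p)\qquad\text{and}\qquad b(y\fw_p)\ge b(yz\fw_{p+|z|}).
\end{equation}
The factor $p+1$ counts the splittings of $\fw_{p+4}$ into two boundaries of positive perimeter.

\begin{lem}\label{lem_construct}
Every nonnegative solution of~\eqref{eq_peel} with $b(\fw_2)=1$ comes from a Markovian gluing, which is unique in law.
\end{lem}

\begin{proof}
Call a patch an \emph{$r$-ball} if the faces at dual distance less than $r$ from the root face have no free dart, and every glued pair involves such a face. Let $P$ be a patch with at most $r$ faces, or an $(r-1)$-ball. Starting from $P$, peel according to a fixed rule the free darts of the faces at distance less than $r$, for as long as there are any. Every sequence of outcomes terminates, since faces are finite. The terminal patches are the $r$-balls $B\sqsupset P$, each obtained once. By~\eqref{eq_peel}, the ratios of successive values of $b$ are transition probabilities, so $b(P)=\sum_Bb(B)$. Thus $b$ defines consistent laws on balls, hence a random complete gluing $G$, and the same identity gives $\P(P\sqsubset G)=b(P)$. This gluing is infinite because $b$ vanishes on complete patches.
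\end{proof}

\paragraph{Planar gluings.}
If $G$ is planar, the third operation never occurs, so the boundaries of a patch $P\sqsubset G$ are filled separately. We call a boundary \emph{finite} or \emph{infinite} according to its filling. The finite fillings of a boundary of perimeter $p$ correspond to the planar maps with root face of degree $p$, see~\cite{Budd}. Their generating series $\fW_p$ in $\fq,\fs$ has charge $-p-2$. It satisfies $\fW_0=\fs$ and Tutte's equation
\begin{equation}\label{eq_tutte}
\fW_p=\sum_{j\ge1}\fq_j\fW_{p+j-2}+\sum_{i=0}^{p-2}\fW_i\fW_{p-2-i}\qquad(p\ge1).
\end{equation}
Let $G$ be planar and Markovian, let $y$ be a monomial in $\fq,\fs$, and let $P$ have type $y\prod_i\fw_{p_i}$. We write $a(y\prod_i\fu_{p_i})$ for the probability that $P\sqsubset G$ and that all the boundaries of $P$ are infinite. We set $a=0$ on monomials without any factor $\fu$. Summing over the finite fillings gives
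\begin{equation}\label{eq_ab}
b\Big(y\prod_i\fw_{p_i}\Big)=a\Big(y\prod_i(\fu_{p_i}+\fW_{p_i})\Big).
\end{equation}
By induction on the number of boundaries, this decomposition shows that $a$ does depend only on the type, and that $a$ and $b$ determine each other. Peeling one dart and filling the finite boundary that may appear, we get
\begin{equation}\label{eq_peel_a}
a(y\fu_p)=\sum_{j\ge1}a(y\fq_j\fu_{p+j-2})+\sum_{i=0}^{p-2}a\big(y(2\fW_i+\fu_i)\fu_{p-2-i}\big)
\end{equation}
for every monomial $y\fu_p$ of charge $-4$ in $\fq,\fs,\fu$. The second inequality of~\eqref{eq_mono} also holds for nonnegative supersolutions of~\eqref{eq_peel_a}, with $\fu$ in place of $\fw$.

\subsection{The infinite models}

\paragraph{Steps and words.}
A \emph{step} is an outcome in~\eqref{eq_peel_a} which does not create a second infinite boundary. It is either a new $j$-gon, with weight $\fq_j$, or a side (left or right) together with a finite filling, with weight the corresponding monomial of some $\fW_i$. A \emph{word} $\omega$ is a finite sequence of steps. We denote by $y_\omega$ the product of their weights, and by $\omega_k$ the total charge of the first $k$ steps. A word of length $n$ is called
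\begin{itemize}
\item \emph{descending} if $\omega_k>\omega_n$ for $0\le k<n$ (this includes the empty word);
\item \emph{primitive} if $n\ge1$, $\omega_n\ge0$ and $\omega_k>\omega_n$ for $0<k<n$.
\end{itemize}
Read backwards, a primitive word is a path stopped at its first return to $[0,\infty)$.

Given numbers $(q,s)$, let $\chi$ be the evaluation of monomials at $(\fq,\fs,\ft)=(q,s,0)$. The steps of charge $k$ have total $\chi$-weight $\nu(k)$. Therefore $(q,s)\in\cQ$ if and only if $\nu$ is a probability measure and the primitive words have total weight $1$. Let $h(p)$ be the total weight of the descending words of charge greater than $-p$, so that $h(p)=0$ for $p\le0$ and $h(1)=1$. A step followed by a descending word is descending if its total charge is negative, and primitive otherwise. Hence
\begin{equation}\label{eq_h}
\sum_k\nu(k)h(p+k)=h(p)-1+\sum_{\omega\text{ primitive}}\chi(y_\omega)\qquad(p\ge1).
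\end{equation}

Now let $(q,s)\in\cQ$. The increment $h(p+1)-h(p)$ is the probability that $-p$ is a strict descending ladder height, so it lies in $[0,1]$. By~\eqref{eq_h}, the function $h$ is $\nu$-harmonic on the positive integers. This means that $W_p+\eps h(p)$ solves~\eqref{eq_tutte} modulo $\eps^2$. Taking coefficients of $\eps$, we find that
\[b\Big(y\prod_i\fw_{p_i}\Big)=\frac{\chi(y)}{h(2)}\sum_ih(p_i)\prod_{l\ne i}W_{p_l}\]
solves~\eqref{eq_peel}. Lemma~\ref{lem_construct} provides a planar Markovian gluing $\GG_{q,s}$. By~\eqref{eq_ab}, each of its patches has exactly one infinite boundary, and
\begin{equation}\label{eq_model}
a(y\fu_p)=\chi(y)\,h(p)/h(2).
\end{equation}

\begin{lem}\label{lem_finite}
If $s>0$, then all the fans of $\GG_{q,s}$ are a.s.\ finite. The map $\MM_{q,s}$ determined by this gluing is Markovian.
\end{lem}

\begin{proof}
Fix a dart of a patch. As long as its fan is not closed, peel the first free dart in its forward $\sigma$-orbit, and fill the finite boundaries. If the perimeter is $p\ge3$, the peeled dart is glued to its predecessor on the boundary with probability $s\,h(p-2)/h(p)\ge s/3$, and this closes the fan. Since the $\nu$-walk does not tend to $-\infty$, there is $j\ge3$ with $q_j>0$. So if $p\le2$, the perimeter is at least $3$ two steps later with probability at least $q_j^2$. Hence the fan is a.s.\ closed eventually.

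Let $m=(P,\pi)$ and $m'=(P',\pi')$ have the same type, and identify their free darts so that $\eta=\eta'$. Suppose that $P\sqsubset M$ and that $M$ has finite fans. Then $m\subset M$ if and only if, for every free dart $d$ of $P$, the first dart of $P$ in the sequence
\[\alpha d,\quad(\alpha\varphi)\alpha d,\quad(\alpha\varphi)^2\alpha d,\quad\dots\]
is $\eta(d)$, where $\alpha$ and $\varphi$ are those of $M$. This condition does not involve the inside of $P$. Therefore, replacing $P$ by $P'$ is a bijection from the maps with finite fans containing $m$ to those containing $m'$.

Let $Q$ be the patch formed by $P$ and by the faces and glued pairs met along these sequences before they return to $P$. Up to a null set, the event $m\subset\MM_{q,s}$ is the disjoint union of the events $Q\sqsubset\GG_{q,s}$ over the possible values of $Q$. The cycles of $\sigma_Q$ which meet $P$ are inner vertices of $Q$, and they correspond to the vertices of $m$. The other cycles are not affected by the replacement. So the replacement preserves the type of $Q$, and $\P(m\subset\MM_{q,s})=\P(m'\subset\MM_{q,s})$.
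\end{proof}

\paragraph{Trees.}
If $s=0$, all the $W_p$ vanish and $\GG_{q,0}$ is a tree. Let $e$ be the probability that the $\nu$-walk hits $-1$. It is also the extinction probability of the Galton--Watson process with $j-1$ children with probability $q_j$. We have $h(n)=1+e+\dots+e^{n-1}$.

In a tree, call a free dart of a patch \emph{finite} if the subtree behind it is finite. Let $P$ have type $y\fw_n$, and let $F$ be a proper subset of its free darts. The probability that $P\sqsubset\GG_{q,0}$ and that the darts of $F$ are finite is $\chi(y)e^{\#F}h(n-\#F)/h(2)$. By inclusion-exclusion,
\begin{equation}\label{eq_GW}
\P(P\sqsubset\GG_{q,0}\text{ and the set of finite darts is }F)=\frac{\chi(y)\,e^{\#F}(1-e)^{n-\#F-1}}{1+e}.
\end{equation}
There are three cases. If $q_2=1$, the gluing is the \emph{line} of digons, which has two fans. If $q$ has mean $2$ and $q_2<1$, then $e=1$, so the tree has one end and one fan. If the mean exceeds $2$, we call $q$ \emph{supercritical}; then $e<1$ and there are infinitely many fans.

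For $\theta\in[0,\infty]$, the map $\MM_q^\theta$ is $\GG_{q,0}$ equipped with an Ewens virtual permutation of its fans with parameter $\theta$. For every patch $P$ of a tree, $\sigma_P$ is a single cycle, and these cycles are consistent as $P$ grows. They form the virtual permutation which defines $\MM_q^\star$. It induces $\beta_P$ on the free darts of $P$.

For a random infinite map $M$ whose gluing is a tree, let $A_P$ be the event that $P\sqsubset M$ and that no free dart of $P$ is finite. On $A_P$, the free darts of $P$ lie in distinct fans.

\begin{lem}\label{lem_tree}
The numbers $\P(A_P,\,(P,\pi)\subset M)$ determine the law of $M$. Moreover, $M$ is Markovian if and only if they depend only on the type of $(P,\pi)$. In particular, all the maps $\MM_q^\theta$ are Markovian.
\end{lem}

\begin{proof}
The type of $(P,\pi)$ determines the number of glued pairs of $P$, hence whether $P$ is a tree. Assume that it is. If $(P,\pi)\subset M$ and $d$ is a finite dart, then $\pi d=\beta d$, so $d$ is a fixed point of $\eta$. Let $F$ be the set of finite darts, let $P'$ be $P$ with the corresponding finite trees attached, and let $\pi'=\pi_{F^c}$. Then $\cyc\pi'=\cyc\pi$, and $\eta'$ is the restriction of $\eta$ to $F^c$. Conversely, $F$ and $\pi'$ determine $\pi$. Hence
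\[\P((P,\pi)\subset M)=\sum_F\ \sum_{\text{finite trees}}\P\big(A_{P'},\,(P',\pi')\subset M\big),\]
where $F$ runs over the proper subsets of the free darts made of fixed points of $\eta$. The first two claims follow, by induction on the number of free darts for the ``only if'' part. The last one follows from~\eqref{eq_GW}, since Ewens weights depend only on $n$ and $\cyc\pi$, and since $\pi=\beta$ means that all the holes have perimeter $1$.
\end{proof}

\section{Proof of the main theorem}

Lemmas~\ref{lem_finite} and~\ref{lem_tree} prove the ``if'' part of Theorem~\ref{main_thm}. For the converse, we classify Markovian gluings in Sections~\ref{subsec_planar} to~\ref{subsec_one}, and the identifications between fans in Sections~\ref{subsec_perm} and~\ref{subsec_end}.

\subsection{Two lemmas on positive linear systems}

\begin{lem}\label{lem_choquet}
Let $I$ be countable and $x_0\in I$. Consider countably many equations of the form $f(x)=\sum_{x'}c_{x'}f(x')$ with $c_{x'}\ge0$. Assume that every nonnegative supersolution satisfies $f\le f(x_0)$. Let $\cM$ be a set of maps $\mu:I\to I$ such that, for every nonnegative solution $f$, the function $f\circ\mu$ is a solution and $f\circ\mu\le f$. Then every nonnegative solution is an integral, against a finite measure, of nonnegative solutions $f$ such that
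\[f(x_0)=1\qquad\text{and}\qquad f(\mu x)=f(\mu x_0)f(x)\quad\text{for all }\mu\in\cM,\ x\in I.\]
\end{lem}

\begin{proof}
By Fatou's lemma, the nonnegative supersolutions with $f(x_0)=1$ form a compact convex subset of $[0,1]^I$. By Choquet's theorem, each of its points is an average of extreme points. If the average is a solution, then almost all these extreme points are solutions. For an extreme solution $f$, both $f\circ\mu$ and $f-f\circ\mu$ are nonnegative solutions, and such a solution vanishes if it vanishes at $x_0$. So $f\circ\mu$ is proportional to $f$.
\end{proof}

We call these solutions \emph{multiplicative}.

\begin{lem}\label{lem_growth}
Let $\nu$ be a measure on $\delta\Z$, and let $f$ be positive on the large multiples of $\delta$, with $f(n)^{1/n}\to c\in(0,\infty)$ along them. Assume that for every $K$ we have $f(n)\ge\sum_{|k|\le K}\nu(k)f(n+k)$ for all large $n\in\delta\Z$. Then $\sum_k\nu(k)c^k\le1$.
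\end{lem}

\begin{proof}
Replacing $f(n)$ by $f(n)c^{-n}$ and $\nu(k)$ by $\nu(k)c^k$, we may assume $c=1$. Let $m=\nu([-K,K])$ be positive. By concavity,
\[\log f(n)\ge\log m+\sum_{|k|\le K}\frac{\nu(k)}m\log f(n+k).\]
Sum this over $N$ consecutive multiples of $\delta$, starting from a fixed large one. All the terms $\log f$ cancel except for a bounded number, which are $o(N)$. So $N\log m\le o(N)$, and $m\le1$.
\end{proof}

\subsection{A Markovian gluing is planar}\label{subsec_planar}

\begin{prop}\label{prop_planar}
Every Markovian gluing $G$ is almost surely planar.
\end{prop}

\begin{proof}
Fix $j\ge3$. The monomial $\mu=\fq_j^4\ft^{j-2}$ has charge $0$ and contains no $\fw$, so multiplication by $\mu$ preserves the system~\eqref{eq_peel}. By~\eqref{eq_mono}, Lemma~\ref{lem_choquet} applies with $I=\cT$, $x_0=\fw_2$ and $\cM=\{\mu\}$. Let $f$ be a multiplicative solution, let $n\geq 1$ and set $g=n(j-2)$. By~\eqref{eq_mono},
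\[1\ge f(\fq_j^{4n}\fw_{2+4g})\ge\prod_{i=0}^{g-1}(4i+3)\cdot f(\mu^n\fw_2)\ge g!\,f(\mu\fw_2)^n.\]
Letting $n\to\infty$ gives $f(\mu\fw_2)=0$. Therefore $b(\mu x)=0$ for all $x\in\cT$. In other words, almost surely, no patch of $G$ has at least four $j$-gons and genus at least $j-2$.

On the other hand, a patch of $G$ with positive genus contains a $j$-gon for some $j\ge3$, because its type has charge $-4$ and contains $\ft$ and some $\fw_p$. By Lemma~\ref{lem_repeat}, it has infinitely many disjoint copies. A patch containing $k$ of them has at least $k$ faces of degree $j$ and genus at least $k$, which is impossible for large $k$.
\end{proof}

\subsection{Excluding several infinite boundaries}

The next lemma replaces the explicit computations of~\cite{B21}. It says that Tutte's equation has no solution lying above the combinatorial one.

\begin{lem}\label{lem_tutte}
Let $q,s$ be nonnegative, with $q_j>0$ for some $j\ge3$. Let $u_0=0$, and let $u_1,u_2,\ldots\in[0,\infty)$ satisfy
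\begin{equation}\label{eq_u}
u_p=\sum_{j\ge1}q_ju_{p+j-2}+\sum_{i=0}^{p-2}(2W_i+u_i)u_{p-2-i}\qquad(p\ge1),
\end{equation}
with the convention $\infty\cdot0=0$. Then $u_p=0$ for all $p$.
\end{lem}

\begin{proof}
Assume that $u\ne0$. Then~\eqref{eq_u} forces all the $W_i$ to be finite. For $n\ge2$, let $f(n)=W_{n-2}+u_{n-2}$. Adding~\eqref{eq_tutte} and~\eqref{eq_u} gives
\[f(n)=\sum_jq_jf(n+j-2)+\sum_{k=2}^{n-2}f(k)f(n-k)\qquad(n\ge3).\]
So $f$ is supermultiplicative. Let $\delta$ be the gcd of its support. Then $f$ is positive on the large multiples of $\delta$, and by Fekete's lemma $f(n)^{1/n}\to c:=\sup_nf(n)^{1/n}$ along them. The inequality $f(n)\ge q_jf(n+j-2)$ shows that $\delta$ divides $j-2$ whenever $q_j>0$, and that $c<\infty$. We apply Lemma~\ref{lem_growth} to the measure with mass $q_j$ at $j-2$ and $2f(k)$ at $-k$:
\[\sum_jq_jc^{j-2}+2\sum_{i\ge0}(W_i+u_i)c^{-i-2}\le1.\]
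Let $A=\sup_pu_pc^{-p-2}$, so that $0<A\le1$. Multiplying~\eqref{eq_u} by $c^{-p-2}$ and taking the supremum, we get
\[A\le A\Big(\sum_jq_jc^{j-2}+\sum_i(2W_i+u_i)c^{-i-2}\Big)\le A\Big(1-\sum_iu_ic^{-i-2}\Big)\le A(1-A),\]
a contradiction.
\end{proof}

\begin{prop}\label{prop_oneboundary}
Almost surely, every patch of a Markovian gluing $G$ has exactly one infinite boundary.
\end{prop}

\begin{proof}
Let $I$ be the set of monomials of charge $-4$ in $\fq,\fs,\fu$ which contain some $\fu$. Let $\cM$ be the set of all monomials of charge $0$ in these variables. We first prove that
\begin{equation}\label{eq_vanish}
a(\mu x)=0\quad\text{whenever $x\in I$ and $\mu\in\cM$ contains some $\fu$.}
\end{equation}
Lemma~\ref{lem_choquet} applies to~\eqref{eq_peel_a} with $x_0=\fu_2$, so it is enough to treat a multiplicative solution $f$. The function $\chi(\mu)=f(\mu\fu_2)$ is multiplicative on $\cM$. Let $V$ be the set of variables dividing some $\mu\in\cM$ with $\chi(\mu)>0$. Every monomial in the variables of $V$ divides such a $\mu$. In particular, $\chi$ is positive on the monomials of charge $0$ in $V$. The additive function $\log\chi$ then extends to a linear map on the rational vector space with basis $V$. Giving the value $0$ to the other variables, we see that $\chi$ is the evaluation at some nonnegative numbers $q_j,s,u_p$.

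These numbers satisfy~\eqref{eq_u}. Indeed, if some monomial on either side of~\eqref{eq_u} is nonzero, then there is a monomial $y$ in $V$ of charge $p+2$. We write~\eqref{eq_peel_a} for $(y\fu_2)\fu_p$ and divide by $\chi(y)$. Now suppose that $\mu\in\cM$ contains some $\fu$. Having charge $0$, it also contains some $\fq_j$ with $j\ge3$. So $\chi(\mu)>0$ would contradict Lemma~\ref{lem_tutte}. This proves~\eqref{eq_vanish}.

Next, consider a patch whose boundaries are all infinite, with monomial $y\fu_r\fu_p$, and peel the boundary of perimeter $p$ repeatedly. The probability of seeing this patch and then $n$ peelings without a splitting into two infinite boundaries is
\[\rho_n=\sum_\omega a(y\,y_\omega\,\fu_r\,\fu_{p+\omega_n}),\]
where the sum is over the words of length $n$ with $p+\omega_k\ge1$ for all $k$. Start instead from a patch with monomial $y\fu_{p+r+2}$. The events ``the word $\omega$ occurs, and then an infinite boundary of perimeter $r$ is split off on the left'' are disjoint as $\omega$ runs over words of all lengths, and their probabilities are the terms above. Hence $\sum_n\rho_n\le1$ and $\rho_n\to0$. Consequently, almost surely, if some patch of $G$ has two infinite boundaries, then there are patches with arbitrarily many.

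Suppose that this happens. Counting charges, we see that $G$ has a $j$-gon for some $j\ge3$, hence infinitely many by Lemma~\ref{lem_repeat}. Take a patch with at least $j-1$ infinite boundaries. One of them is filled with infinitely many $j$-gons. Among $j-2$ others, the pigeonhole principle gives a nonempty subfamily whose perimeters satisfy $\sum_i(p_i+2)=k(j-2)$ for some integer $k$. Peel inside the first boundary until the patch contains $k$ faces of degree $j$, and fill all the finite boundaries. The resulting monomial is $\mu x$ with $\mu=\fq_j^k\prod_i\fu_{p_i}\in\cM$ and $x\in I$. By~\eqref{eq_vanish}, this has probability $0$.
\end{proof}

\subsection{Solving the peeling equations with one boundary}\label{subsec_one}

\begin{prop}\label{prop_gluings}
Every Markovian gluing $G$ is a mixture of the $\GG_{q,s}$ for $(q,s)\in\cQ$.
\end{prop}

\begin{proof}
The line is one of the $\GG_{q,s}$, so we may subtract it and assume that $G$ is a.s.\ not the line. By Lemma~\ref{lem_repeat}, it then has infinitely many faces which are not digons.

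We explore $G$ by always peeling the oldest free dart and filling the finite boundaries. By Propositions~\ref{prop_planar} and~\ref{prop_oneboundary}, this exhausts $G$ and produces an infinite sequence of steps. After a word of weight $x$, the perimeter is $2+|x|$. For a monomial $x$ in $\fq,\fs$ with $|x|\ge-1$, we abbreviate $a(x)=a(x\fu_{2+|x|})$. If $\omega_k\ge-1$ for all $k$, the exploration starts with $\omega$ with probability $a(y_\omega)$.

\medskip\noindent\emph{Step 1: the perimeter tends to infinity.}
Let $x=zx'$ with $z\in\{\fq_1,\fs\}$. Let $E$ be the set of words of charge $0$ whose partial charges are nonnegative. Append to each of them a fixed step of weight $z$. None of the resulting words is a prefix of another, so
\[\sum_{\omega\in E}a(xy_\omega)\le a(x')\le1.\]
By the Borel--Cantelli lemma, once the explored weight is $x$, the perimeter cannot stay at least at its current value and return to it infinitely often. So if the perimeter has a finite $\liminf$, then a.s.\ no step involves $\fq_1$ or $\fs$. The perimeter is then nondecreasing and bounded, so all but finitely many faces are digons. We have excluded this.

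\medskip\noindent\emph{Step 2: integral representation.}
Let $a^+(x)$ be the probability that the exploration starts with a given word of weight $x$ (with partial charges at least $-1$), and that the perimeter stays at least $2+|x|$ afterwards. This depends only on $x$. Cut the future of the exploration at the first time at which the perimeter reaches its minimum, the present time being included for the first formula and excluded for the second. We get
\begin{equation}\label{eq_ladder}
a(x)=\sum_{\substack{\omega\text{ descending}\\|xy_\omega|\ge-1}}a^+(xy_\omega),\qquad a^+(x)=\sum_{\omega\text{ primitive}}a^+(xy_\omega).
\end{equation}
Let $I$ be the set of monomials in $\fq,\fs$ of nonnegative charge. Each $y\in I$ is the weight of a word with nonnegative partial charges, hence of a concatenation of primitive words. So nonnegative supersolutions of the second system satisfy $f(xy)\le f(x)$, and Lemma~\ref{lem_choquet} applies to it with $x_0=1$ and $\cM=I$. We obtain
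\begin{equation}\label{eq_rep}
a^+(x)=\int\chi(x)\,\rho(\mathrm d\chi)\qquad(x\in I),
\end{equation}
where each $\chi$ is multiplicative on $I$ and gives total weight $1$ to the primitive words.

Let $\kappa(\chi)$ be the weight of the primitive words of charge $0$. Then $\int\kappa^n\,\mathrm d\rho$ is the probability that the perimeter stays at least $2$ and returns to $2$ at least $n$ times. By Step 1, we have $\kappa<1$ almost everywhere. So there is $y$ with $|y|>0$ and $\chi(y)>0$. The formula $\chi(x)=\chi(xy^n)/\chi(y)^n$ for large $n$ extends $\chi$ multiplicatively to all monomials. Thus $\chi$ is the evaluation at some $(q,s)$, with $q_j>0$ for some $j\ge3$.

For $|x|=-1$, we iterate the second formula of~\eqref{eq_ladder} until a word of positive charge appears, which happens by Step 1. Since $\sum_n\kappa^n(1-\kappa)=1$, this shows that~\eqref{eq_rep} also holds for such $x$. The first formula now reads
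\begin{equation}\label{eq_rep_a}
a(x)=\int\chi(x)\,h(2+|x|)\,\rho(\mathrm d\chi),
\end{equation}
where $h$ is the function associated with $\chi$. In view of~\eqref{eq_model}, it only remains to prove that $(q,s)\in\cQ$ almost everywhere. The mixing law is then $h(2)\rho(\mathrm d\chi)$.

\medskip\noindent\emph{Step 3: the parameters belong to $\cQ$.}
Since $h$ is nondecreasing, \eqref{eq_rep_a} applied to the monomials $y^n$ shows that $h$ is finite for almost every $\chi$. By~\eqref{eq_h}, it is $\nu$-harmonic. The sequence $U(i)=h(i+1)-h(i)$ is supermultiplicative, because descending words can be concatenated. Hence $h(p)^{1/p}\to c:=\max(1,\sup_{i\geq 1}U(i)^{1/i})$, and $c<\infty$ since $h(p)\ge q_jh(p+j-2)$.

By Lemma~\ref{lem_growth}, the measure $\nu(k)c^k$ has mass at most $1$. The corresponding killed walk returns to $[0,\infty)$ with probability
\[\sum_{\omega\text{ primitive}}\chi(y_\omega)c^{|y_\omega|}\ge\kappa+(1-\kappa)c.\]
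Therefore $c=1$ and the return is almost sure. So $\nu$ has mass $1$ and $(q,s)\in\cQ$.
\end{proof}

\subsection{Markovian permutations}\label{subsec_perm}

The identifications between fans will be governed by the following statement. In this subsection $\beta$ is the cycle $i\mapsto i+1$ of $\Z/n\Z$, and the letters $a,b,u,x,y,z$ denote points.

\begin{prop}\label{prop_perm}
Let $\delta\ge1$. For $n\in\{2+\delta,2+2\delta,\dots\}$, let $R_n$ be a law on the permutations of $\Z/n\Z$. Assume that:
\begin{itemize}
\item[(a)] $R_n(\pi)$ depends only on $\cyc\pi$ and on the cycle type of $\beta^{-1}\pi$;
\item[(b)] erasing $\delta$ consecutive points sends $R_{n+\delta}$ to $R_n$.
\end{itemize}
Then the sequence $(R_n)$ is, in a unique way, a mixture of the Ewens laws with parameters $\theta\in[0,\infty]$ and of the Dirac masses at $\beta$.
\end{prop}

We use two published results. The theorem of Ryll-Nardzewski~\cite{RN} states that an infinite random sequence is exchangeable if all its subsequences have the same law. The theorem of Gnedin and Pitman~\cite[Theorem 12, case $\alpha=0$]{GP} concerns random partitions of the integers in which every partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_k$ has a probability of the form $V_{n,k}\prod_i(n_i-1)!$. It states that such a partition is a unique mixture of Ewens partitions with $\theta\in[0,\infty]$.

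\begin{proof}
Let $X_k=(\delta+1)^{-k}\Z/2\Z$ for $k\ge1$, and let $X=\bigcup_kX_k$. This is a dense subset of a circle of length $2$. The set $X_{k+1}$ is obtained by inserting $\delta$ points in each gap of $X_k$. So the laws $R_{\#X_k}$ define a random virtual permutation $\Pi$ of $X$, which determines all the $R_n$.

We write $(x,y)$ for the open interval of $X$ going from $x$ to $y$ in the positive direction. Let $\ell$ be the ring morphism $\Z[\frac1{\delta+1}]\to\Z/\delta\Z$. The \emph{residue} of an interval is the image of its length by $\ell$. It is the number of gaps of $X_k$ that the interval contains, modulo $\delta$, for any large $k$. The \emph{label} of a point $x\in[0,2)$ is $\ell(x)$, and each label is taken on a dense set. By (b) and the rotation invariance contained in (a), we have:
\begin{itemize}
\item[(S)] the law of $\Pi$ on points $x_1,\dots,x_n$ listed in cyclic order depends only on the residues of the intervals between them.
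\end{itemize}

\noindent\emph{Step 1: regularity.}
If $a\ne b$ are in the same class of $\Pi$, let $C(a,b)$ be the set of points met strictly between $a$ and $b$ in the cyclic order of this class. Say that $\Pi$ is \emph{direct} (resp.\ \emph{reversed}) on a set if this set lies in one class and is ordered as on the circle (resp.\ in the opposite way). Almost surely:
\begin{itemize}
\item[(i)] every set $C(a,b)$ is nonempty;
\item[(ii)] in each of the intervals $(a,b)$ and $(b,a)$, the set $C(a,b)$ is either empty or dense;
\item[(iii)] if $\Pi$ is direct (resp.\ reversed) on some interval, then it is so on $X$.
\end{itemize}
For (i), the events $C(a,b)=\emptyset$ are disjoint as $b$ varies, and by (S) their probabilities depend only on the residue of $(a,b)$. For (ii), let $J$ be one of the two intervals and $J'$ a subinterval. Every finite subset of $J$ can be moved into $J'$ without changing the residues. So the nested events ``$C(a,b)$ meets $J'$'' and ``$C(a,b)$ meets $J$'' have the same probability. The proof of (iii) is identical.

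\medskip\noindent\emph{Step 2: interval exchanges.}
Let $x,y,z$ be in positive cyclic order, and let $\tau$ be the cycle $x\to y\to z\to x$. Let $\iota$ be the bijection of $X$ which swaps the intervals $[x,y)$ and $[y,z)$ by translations and fixes the other points. On any $X_k$ containing $x,y,z$, we have $\iota^{-1}\beta\iota=\tau\beta$. Hence $\pi'=\iota\tau\pi\iota^{-1}$ satisfies $\beta^{-1}\pi'=\iota(\beta^{-1}\pi)\iota^{-1}$.

We call the triple $(x,y,z)$ \emph{admissible} for $\pi$ if $\pi$ induces on it either $\tau$ or a transposition. In this case $\cyc\pi'=\cyc\pi$ by~\eqref{eq_induce}. Using (a) and summing over the extensions to $X_k$, we get
\begin{equation}\label{eq_exchange}
\P(\Pi_S=\pi)=\P(\Pi_{\iota S}=\iota\tau\pi\iota^{-1})
\end{equation}
for every finite $S\ni x,y,z$ and every $\pi$ for which the triple is admissible. In particular, on the event that the triple is admissible for $\Pi$, the virtual permutation $\Pi'=\iota\tau\Pi\iota^{-1}$ a.s.\ satisfies (ii). We denote by $C'$ the sets $C$ associated with $\Pi'$. If $x,y,z\notin C(a,b)$ and $\tau b\ne a$, then $C'(\iota a,\iota\tau b)=\iota C(a,b)$.

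We claim that if some $C=C(a,b)$ is not dense in $X$, then $\Pi$ is direct or reversed on $X$. By (i) and (ii), there are two cases.

\emph{First case: $C$ is a dense subset of $(a,b)$.} For $z\in C$, the set $C(a,z)\subset C$ misses $(b,a)$, so it is a dense subset of $(a,z)$. Suppose that there is $u\in(a,b)\setminus C$, and pick $z\in C\cap(u,b)$. Either $u$ is in another class, or the class of $a$ visits $a,z,b,u$ in this order. So the triple $(u,z,b)$ is admissible. After the exchange, $C'(a,b)=\iota C(a,z)$ meets $(a,b)$ but misses its subinterval $\iota((z,b))$, which contradicts (ii). Hence $C=(a,b)$. Since $C(a,z)\subset(a,z)$ for all $z\in C$, the order is direct on $(a,b)$.

\emph{Second case: $C$ is a dense subset of $(b,a)$.} Now $C(a,z)$ is a dense subset of $(z,a)$ for all $z\in C$. Suppose that there is $u\in(b,a)\setminus C$, and pick $z\in C\cap(b,u)$. The triple $(b,u,a)$ is admissible. After the exchange, the interval $(a,\iota z)$ contains both $(a,b)$ and $\iota((u,a))$. The set $C'(a,\iota z)=\iota C(a,z)$ misses the former and meets the latter, which contradicts (ii). Hence $C=(b,a)$, and the order is reversed on this interval.

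The claim follows from (iii).

\medskip\noindent\emph{Step 3: the reversed order does not occur.}
Let $N=\#X_k$, which is even. For $\pi=\beta^{-1}$, the cycles of $\beta^{-1}\pi$ are the even and the odd points of $\Z/N\Z$. Change the cycle $\pi$ so that it visits $4,1,3,2,0$ instead of $4,3,2,1,0$. Then $\beta^{-1}\pi$ contains $4\to0$ and $3\to1\to2\to-1$, so one point has moved from the even cycle to the odd one. Making also the same change translated by an odd integer between $5$ and $N-5$ restores the two lengths $N/2$. By (a), this gives $N/2-4$ permutations with the same probability as $\beta^{-1}$. Hence $R_N(\beta^{-1})\to0$.

The Dirac masses at $\beta$ satisfy (a) and (b), so we may subtract the part of the law on which $\Pi$ is direct. From now on, all the sets $C(a,b)$ are a.s.\ dense in $X$.

\medskip\noindent\emph{Step 4: the order of the points is irrelevant.}
Let $Y=X\cap[0,1)$. For $x\in X\cap[1,2)$, let $\xi_x$ be the restriction of $\Pi$ to $Y\cup\{x\}$, with $x$ replaced by a fixed symbol. Any two points of a class are separated on both sides by points of $Y$. Therefore the permutation induced on distinct points $x_1,\dots,x_n\in[1,2)$ is a function of $(\xi_{x_1},\dots,\xi_{x_n})$, and this function does not depend on their positions.

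Choose in $[1,2)$ an increasing sequence of blocks of $\delta$ points, each with labels $0,\dots,\delta-1$ in this order. By (S) and the theorem of Ryll-Nardzewski, the vectors $(\xi_x)_{x\in\text{block}}$ form an exchangeable sequence. Picking one point in each block and using (S) again, we find that the law of $(\xi_{x_1},\dots,\xi_{x_n})$ depends on the labels of the $x_i$ but not on their order. So we may write
\[\P(\Pi_S=\pi)=r(\pi,l),\]
where $l:S\to\Z/\delta\Z$ gives the labels, and $r$ is invariant under isomorphisms of labelled permutations.

\medskip\noindent\emph{Step 5: the labels are irrelevant.}
Let $(x,y,z)$ be admissible for $\pi$, with $l(x)=l(y)$, and set $\eps=l(z)-l(y)$. Let $A\subset S\setminus\{y,z\}$ contain $x$. Place on the circle first $x$, then the rest of $A$, then $y$, $z$ and the other points. Then~\eqref{eq_exchange} reads
\begin{equation}\label{eq_labels}
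r(\pi,l)=r(\tau\pi,\,l+\eps\mathbf 1_A).
\end{equation}
Let $u\notin\{x,y,z\}$. Apply this to $l$ with $A=\{x,u\}$, and to $l+\eps\mathbf 1_u$ with $A=\{x\}$. We obtain $r(\pi,l)=r(\pi,l+\eps\mathbf 1_u)$. Note that if $x,y$ are in the same cycle, then one of $(x,y,z)$ and $(y,x,z)$ is admissible, whatever $z$ is.

Now let $\pi\ne\mathrm{id}$ be a permutation of $S\subset[1,2)$. Let $Y_k$ be finite sets increasing to $Y$, in which every label appears at least three times. Write $r(\pi,l)$ as a sum over the extensions of $\pi$ to $S\cup Y_k$. By the above, the terms in which two points of $Y_k$ with equal labels share a cycle do not depend on the labels of $S$. The sum of the other terms tends to $0$, because a class with two points has infinitely many points in $Y$. So $r(\pi,l)$ does not depend on $l$. The same holds for $\pi=\mathrm{id}$, since the total mass is $1$.

Finally, use~\eqref{eq_labels} with $y=\pi(x)\ne x$ and with $z$ in another cycle. Then $\tau\pi$ is obtained by moving $x$ into the cycle of $z$. Up to conjugation, such moves connect all the permutations of $S$ with a given number of cycles. Hence $r(\pi)$ depends only on $\#S$ and $\cyc\pi$, and the theorem of Gnedin and Pitman gives a unique mixture of Ewens laws. The weight of the Dirac part is also unique, as it equals $\lim_nR_n(\beta)$.
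\end{proof}

\subsection{End of the proof: pinched trees}\label{subsec_end}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $M$ be a Markovian map. By Lemma~\ref{lem_forget} and Proposition~\ref{prop_gluings}, its gluing is a mixture of the $\GG_{q,s}$. When all the fans are finite, or when there is a single fan, the gluing determines the map. The line carries exactly two maps, namely $\MM_q^0$ and $\MM_q^\infty$ with $q_2=1$. These parts of the law have the required form and are Markovian, so we subtract them. We may thus assume that the gluing is $\GG_{\mathbf q,0}$, where $\mathbf q$ is random and supercritical. We will check that Proposition~\ref{prop_perm} applies conditionally on $\mathbf q$.

Fix a tree patch $P$ and a free dart $d$. On the event $A_P$, let $\pi_P$ be the permutation induced on the free darts of $P$. The \emph{bush} at $d$ is the face glued to $d$, together with the finite subtrees hanging from it. It has at least one free dart. Let $B_1$ be this bush, let $B_2$ be the bush at the first free dart of $B_1$, and so on. By~\eqref{eq_GW}, given $A_P$ and $\mathbf q=q$, the $B_i$ are i.i.d., and a bush whose faces have weight $y$ has probability $\chi(y)(1-e)^{|y|}$.

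This law determines $q$. Indeed, take $j\ge3$ with $q_j>0$. Comparing the $j$-gon with a finite subtree on one given side to the $j$-gon with none gives $e/(1-e)$. The bushes with one face then give $q_j$ for all $j\ge2$. So $\mathbf q$ is a symmetric function of the sequence $(B_i)$.

Let $\widetilde P$ be $P$ with $k$ given bushes attached. Its first new free dart lies in the fan of $d$, and we identify it with $d$. The free darts of $\widetilde P$ are then those of $P$, with some extra ones inserted just after $d$. We have
\begin{equation}\label{eq_bush}
\P(A_P,\ \pi_P=\pi,\ B_1,\dots,B_k\text{ are the given bushes})=\sum_{\widetilde\pi\text{ inducing }\pi}\P\big(A_{\widetilde P},\,(\widetilde P,\widetilde\pi)\subset M\big).
\end{equation}
By Lemma~\ref{lem_tree}, each term depends only on the type of $(\widetilde P,\widetilde\pi)$. We draw two consequences.

First, let $(P',\pi')$ have the same type as $(P,\pi)$. Identify their free darts so that $\eta=\eta'$, and attach the same bushes at $d$. If $\gamma=\beta_{P'}\beta_P^{-1}$, then $\pi'=\gamma\pi$ and $\beta_{\widetilde P'}=\gamma\beta_{\widetilde P}$. By~\eqref{eq_induce}, the map $\widetilde\pi\mapsto\gamma\widetilde\pi$ is a type-preserving bijection between the terms of the two sums~\eqref{eq_bush}. Hence the measure $\P(A_P,\,\pi_P=\pi,\,\mathbf q\in\cdot)$ depends only on the type of $(P,\pi)$. Number the free darts along $\beta$. For almost every $q$, the law of $\pi_P$ given $A_P$ and $\mathbf q=q$ then satisfies (a), and it depends on $P$ only through the weight $y$ of its faces. We denote this law by $R_y$. It is defined for all the monomials $y\ne1$ in $\fq$ with $|y|\ge0$ and $\chi(y)>0$. (If $|y|=-1$, there is only one free dart and nothing to prove.)

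Second, \eqref{eq_bush} is symmetric in the $k$ bushes. By the Hewitt--Savage zero-one law, $\pi_P$ is therefore independent of the $B_i$ given $A_P$ and $\mathbf q$. Every monomial $y'$ in $\fq$ with $|y'|\ge0$ is the weight of a sequence of bushes: use one bush for each face of degree at least $2$, and attach the monogons to these faces. It follows that erasing $|y'|$ consecutive points sends $R_{yy'}$ to $R_y$. If $|y|=|y'|$, then $R_y$ and $R_{y'}$ are the same image of $R_{yy'}$. So $R_y$ depends only on $n=2+|y|$.

Choose $j\ge3$ with $q_j>0$ and set $\delta=j-2$. The laws $R_y$ with $|y|$ a positive multiple of $\delta$ satisfy the assumptions of Proposition~\ref{prop_perm}. Any other $R_y$ is the image of one of them, namely of $R_{\fq_jy^\delta}$. So there is a law of $\theta\in[0,\infty]\cup\{\star\}$ which describes all the $R_y$ at once. It is unique, hence measurable in $q$. By Lemma~\ref{lem_tree}, the law of $M$ given $\mathbf q=q$ is the corresponding mixture of the $\MM_q^\theta$.
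\end{proof}

\section{Applications to triangulations}

\begin{proof}[Proof of Corollary~\ref{cor_triang}]
By Theorem~\ref{main_thm}, we only need to examine the pairs $(q,s)\in\cQ$ with $q_j=0$ for $j\ne3$. If $s>0$, then $\MM_{q,s}$ is a Markovian one-ended planar triangulation with finite degrees, hence a mixture of PSHT by~\cite[Theorem 2]{BL19}. Conversely, the PSHT are Markovian~\cite{B21}. If $s=0$, then $q_3=1$ and we get the maps $\TT_0^\theta$. They have one vertex for $\theta\in\{0,\star\}$, and infinitely many otherwise. For $\theta\in[0,\infty)$, some vertex contains infinitely many fans in uniform cyclic order. Three of them appear in the order opposite to the contour order, and this creates a handle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_few}]
The space of triangulations is compact for the dual local topology, since there are finitely many dual balls of each radius. The replacement used in the proof of Lemma~\ref{lem_finite} preserves the numbers of faces and vertices of a finite map. So $\P(m\subset T_{n,g})$ depends only on the type of $m$, and every subsequential limit is Markovian. Such a limit has finitely many vertices. By Corollary~\ref{cor_triang}, it is $\TT_\star$ with some probability $w$, and $\TT_0^0$ otherwise. In the limit, the three darts of the root face thus belong to the same vertex, and the permutation induced on them is $\varphi$ with probability $w+\frac{1-w}2$.

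We compute this probability in a second way, by the count of ascents used by Chapuy for unicellular maps~\cite{Chapuy}. Number the $6n$ darts of $T_{n,g_n}$ vertex by vertex, so that $\sigma d=d+1$ with $O(1)$ exceptions. Since $\varphi=\sigma\alpha$, the conditions $\varphi d>d$ and $\alpha d>d$ are equivalent with $O(1)$ exceptions. So $\varphi$ has $3n+O(1)$ ascents. Each of the $2n$ faces carries one or two ascents, so $n+O(1)$ faces carry two. A face whose darts belong to a single vertex carries two ascents exactly when the permutation induced on these darts is $\varphi$. By invariance under rerooting, $w+\frac{1-w}2=\frac12$, so $w=0$.
\end{proof}

\section{Extensions and conjectures}

Theorem~\ref{main_thm} does not cover non-orientable maps or maps with infinite faces. It also leaves open the choice of the parameter $\theta$ by the finite models. When triangles are glued uniformly with no constraint on the genus, the vertices behave like the cycles of a uniform permutation~\cite{CP}, which is the Ewens case $\theta=1$. An Ewens permutation of $n$ points has about $\theta\log n$ cycles. This suggests the following extension of Corollary~\ref{cor_few}, which we have not proved.

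\begin{conj}
Assume that $v_n=n+2-2g_n$ satisfies $v_n=o(n)$ and $v_n/\log n\to\theta\in[0,\infty]$. Then $T_{n,g_n}$ converges to $\TT_0^\theta$ for the dual local topology.
\end{conj}

\end{document}
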